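\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{cor}{Corollary}[section]

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\p{\mathbb{P}}
\def\O{\mathcal{O}}
\def\M{\mathcal{M}}
\def\I{\mathcal{I}}
\def\X{\mathcal{X}}
\def\F{\mathcal{F}}
\def\N{\mathcal{N}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\D{\mathcal{D}}
\def\J{\mathcal{J}}
\def\h{\mathfrak{h}}
\def\pp{\mathfrak{p}}
\def\pa{\partial}
\def\a{\alpha}
\def\be{\beta}
\def\la{\lambda}
\def\ep{\epsilon}
\def\var{\varphi}
\def\Ga{\Gamma}
\def\Si{\Sigma}
\def\wt{\widetilde}
\def\ov{\overline}
\def\Lev{\operatorname{Lev}}

\begin{document}

\title{Infinite dimensional centralizers and first integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

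\begin{abstract}
Cerveau and Lins Neto proved that a germ of vector field at $0\in\C^2$ with infinite dimensional centralizer has a non-constant holomorphic first integral, and asked whether this holds in $\C^n$. We prove that it holds if and only if $n\le3$. For isolated singularities it holds if and only if $n\le4$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Write $\O_n$, $\M_n$ and $\X_n$ for the germs at $0\in\C^n$ of holomorphic functions, meromorphic functions and holomorphic vector fields. For a non-zero $X\in\X_n$ put
\[
C(X)=\{Y\in\X_n\mid[X,Y]=0\},\qquad d(X)=\dim_\C C(X),
\]
\[
\M(X)=\{f\in\M_n\mid X(f)=0\},\qquad\I(X)=\M(X)\cap\O_n.
\]
Since $\I(X)X\subset C(X)$, a non-constant holomorphic first integral forces $d(X)=\infty$. We study the converse:
\begin{equation}\label{star}
d(X)=\infty\ \implies\ \I(X)\ne\C.\tag{$*$}
\end{equation}
Cerveau and Lins Neto proved \eqref{star} for $n=2$ and left the other dimensions open \cite[Theorem 1 and Problem 1]{CL}. It is also known for semi-simple linear vector fields; see Kruff, Walcher and Zhang \cite[\S\,2]{KWZ}. Our results are the following.

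\begin{thm}\label{t:1}
Implication \eqref{star} holds in each of the following cases:
\begin{itemize}
\item[(a)] $X$ has at most two functionally independent meromorphic first integrals. This is automatic if $n\le3$.
\item[(b)] $n=4$ and the zero set of $X$ has codimension at least two.
\end{itemize}
\end{thm}

\begin{thm}\label{t:2}
For every $n\ge4$ there is a polynomial $X\in\X_n$ with $d(X)=\infty$ and $\I(X)=\C$. If $n=4$ it can be taken homogeneous. If $n\ge5$ it can be taken with $X(0)=0$ and $DX(0)$ diagonal and invertible.
\end{thm}

\begin{cor}
Implication \eqref{star} holds for all $X\in\X_n$ if and only if $n\le3$. It holds for all $X\in\X_n$ with an isolated singularity if and only if $n\le4$.
\end{cor}

In \S\,\ref{s:2} we reduce theorem \ref{t:1}(a) to a finiteness theorem for first integrals with a fixed denominator (theorem \ref{t:3}). That theorem is a local analytic relative of Zariski's solution of Hilbert's fourteenth problem in transcendence degree two \cite{Za}. We then prove theorem \ref{t:2}, using the plane geometry behind Nagata's counterexample to the same problem \cite{Na}. Counterexamples to Hilbert's problem were realized as kernels of derivations by Derksen \cite{De} and Kuroda \cite{Ku}; here the kernel has to be trivial.

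In \S\,\ref{s:3} we study neighborhoods of nodal curves with trivial normal bundle. For a smooth curve, Ueda \cite{Ue} proved that the curve either is a fibre or has strongly pseudoconcave neighborhoods. Koike \cite{K1} obtained pseudoconcavity for nodal curves whose dual graph is a tree and whose Ueda class is non-zero on every component. The cuspidal rational curve is treated in \cite{KU}. We need the nodal case without either of Koike's restrictions, and prove it.

In \S\,\ref{s:4} we construct a two-dimensional space of leaves and deduce theorem \ref{t:3}. In \S\,\ref{s:5} we prove theorem \ref{t:1}(b), using the Lie algebra structure of $C(X)$.

We will use the following notation.
\begin{itemize}
\item[1.] For a set $\N$ of meromorphic vector fields, $\M(\N)\subset\M_n$ is the field of their common first integrals. Its {\it rank} is the largest number of its elements with generically independent differentials.
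\item[2.] A $\C$-subspace of $\M_n$ is {\it bounded} if it lies in $g^{-1}\O_n$ for some $g\in\O_n\setminus\{0\}$.
\item[3.] If $C$ is a compact subset of a complex space $V$ and $L$ is a line bundle, then $H^0((V,C),L)$ is the space of germs along $C$ of holomorphic sections of $L$.
\end{itemize}

\section{First properties and examples}\label{s:2}

\subsection{Bounded spaces of first integrals.}
An $\M_n$-linear form on meromorphic vector fields maps $\X_n$ to a bounded space. A differential operator with meromorphic coefficients maps bounded spaces to bounded spaces. These two remarks allow us to apply the next result, which is proved in \S\,\ref{s:4}.

\begin{thm}\label{t:3}
Suppose that $\F=\M(\N)$ has rank at most two and that $\F\cap\O_n=\C$. Then every bounded subspace of $\F$ is finite dimensional.
\end{thm}

{\it Proof of theorem \ref{t:1}(a).}
As in \cite[Proposition 2]{CL}, choose $Y_1,\dots,Y_r\in C(X)$ forming a basis of the $\M_n$-span of $C(X)$. If $Y=\sum\var_jY_j\in C(X)$, then $0=[X,Y]=\sum X(\var_j)Y_j$. So the $\var_j$ range over a bounded subspace of $\M(X)$. If $\I(X)=\C$, theorem \ref{t:3} gives $d(X)<\infty$.\qed

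\subsection{Examples.}
Here we prove theorem \ref{t:2}. We use the following result.

\smallskip
{\bf Theorem \cite{Na}.} {\it Let $p_1,\dots,p_{16}\in\C^2$ be very general points. A non-zero polynomial with multiplicity at least $k\ge1$ at every $p_i$ has degree greater than $4k$.}
\smallskip

\subsubsection{Dimension four.}
Write $p_i=(a_i,b_i)$, with distinct $a_i$. Let $P(s)=\prod_i(s-a_i)$, and let $Q$ be the polynomial of degree $\le15$ with $Q(a_i)=b_i$. On $\C^4$, with coordinates $z_0,\dots,z_3$, put $(s,u,v)=(z_1,z_2,z_3)/z_0$ and
\[
Z=z_0^{16}\Big(P'\frac{\pa}{\pa z_0}+(52P+sP')\frac{\pa}{\pa z_1}-(52+51uP')\frac{\pa}{\pa z_2}-(52Q'+51vP')\frac{\pa}{\pa z_3}\Big),
\]
where $P,P',Q'$ are evaluated at $s$. This is a homogeneous polynomial vector field of degree $16$. Our example is $X=z_0^{17}Z$. Set
\[
x=s+P(s)u,\qquad y=Q(s)+P(s)v,\qquad\tau=z_0^{52}/P(s).
\]
In the birational coordinates $(z_0,s,x,y)$ we have
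\begin{equation}\label{e:Z}
Z=z_0^{15}\Big(P'(s)\,z_0\frac{\pa}{\pa z_0}+52P(s)\frac{\pa}{\pa s}\Big).
\end{equation}
Hence $x,y,\tau\in\M(X)$.

\begin{lemma}\label{l:R}
Let $R\ne0$ be a polynomial of degree $d$ in two variables. Then $R(x,y)$ has degree $17d$ in $(s,u,v)$. It is divisible by $P(s)^k$ if and only if $R$ has multiplicity at least $k$ at every $p_i$.
\end{lemma}

{\it Proof.} If $R_d$ is the leading form of $R$, then the leading form of $R(x,y)$ is $s^{16d}R_d(u,v)$. Moreover,
\[
(x,y)-p_i=(s-a_i)\big(1+P'(a_i)u,\ Q'(a_i)+P'(a_i)v\big)+O((s-a_i)^2).
\]
As $P'(a_i)\ne0$, the order of $R(x,y)$ along $(s=a_i)$ is the multiplicity of $R$ at $p_i$.\qed
\smallskip

The polynomials $R$ of degree $\le4k+1$ with multiplicity $\ge k$ at all the $p_i$ form a space of dimension at least
\[
\binom{4k+3}{2}-16\binom{k+1}{2}=2k+3.
\]
For such an $R\ne0$, lemma \ref{l:R} shows that $R(x,y)/P^k$ is a polynomial in $(s,u,v)$ of degree $\le52k+17$. Thus $\tau^kR(x,y)X$ is a homogeneous polynomial vector field of degree $52k+33$. It commutes with $X$, so $d(X)=\infty$.

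Suppose that $\I(X)\ne\C$. Since $X$ is homogeneous, it has a first integral $z_0^mf$, where $m\ge1$ and $f\ne0$ is a polynomial in $(s,u,v)$ of degree $\le m$. By \eqref{e:Z}, in the coordinates $(s,x,y)$ we have $\pa_sf/f=-(m/52)P'/P$. The residues of $\pa_sf/f$ are integers. Hence $m=52k$ and $f=R(x,y)/P^k$, with $R$ rational. Fixing a value of $s$ with $P(s)\ne0$, we see that $R$ is a polynomial. By lemma \ref{l:R}, it has multiplicity $\ge k$ at each $p_i$, and $17\deg R-16k\le52k$. So $\deg R\le4k$, contrary to Nagata's theorem.

\subsubsection{Dimension at least five.}
Keep the vector field $X$ above, and use coordinates $(z,\eta,\theta)\in\C^4\times\C\times\C^{n-5}$. Choose $1,\mu_1,\dots,\mu_{n-5}$ linearly independent over $\Q$ and set
\[
S=\sum_{i=0}^3z_i\frac{\pa}{\pa z_i}-\eta\frac{\pa}{\pa\eta}+\sum_j\mu_j\theta_j\frac{\pa}{\pa\theta_j},\qquad\wt X=S+\eta^{32}X.
\]
The linear part of $\wt X$ is $S$. If $Y\in C(X)$ is homogeneous of degree $e\ge1$, then $\eta^{e-1}Y$ commutes with $S$ and with $\eta^{32}X$. Hence $d(\wt X)=\infty$.

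On each space of jets of functions, $S$ is semi-simple, $\eta^{32}X$ is nilpotent, and they commute. So any $f\in\I(\wt X)$ is annihilated by both. From $S(f)=0$ we get $f=\sum\eta^mf_m(z)$, with $f_m$ homogeneous of degree $m$. Then $X(f_m)=0$ for all $m$, and $f$ is constant. This proves theorem \ref{t:2}.\qed

\section{Neighborhoods of nodal curves}\label{s:3}

\begin{prop}\label{p:U}
Let $D$ be a compact connected reduced curve with at most nodes in a smooth complex surface $V$. Assume that $\O(D)|_D$ is trivial. Then one of the following holds:
\begin{itemize}
\item[(i)] $D$ is the divisor of a holomorphic function defined near $D$;
\item[(ii)] $\dim H^0((V,D),L)<\infty$ for every line bundle $L$ on $V$.
\end{itemize}
\end{prop}

The proof occupies this section. Following \cite{Ue}, a {\it system of order $\nu$} is a finite family of local equations $t_\a$ of $D$, on open sets $V_\a$ covering $D$, such that $t_\be^\nu$ divides $t_\a/t_\be-1$. The hypothesis gives a system of order one.

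\subsection{The case of infinite type.}
Suppose that there are systems of all orders. We prove (i). This case is known \cite{Ue,K2}, but the following argument is short.

For a system of order $\nu$, the functions $t_\a-\ep$ and $t_\be-\ep$ differ by a unit modulo $\ep^{\nu+1}$. They define a flat deformation of $D$ in $V$ over $\C[\ep]/(\ep^{\nu+1})$, which is non-trivial to first order. So the local ring at $[D]$ of the Douady space of $V$ \cite{Do} maps onto $\C[\ep]/(\ep^{\nu+1})$ for all $\nu$, and has positive dimension. Hence there is a non-constant flat family of compact curves through $D$. Locally it is given by equations $G_\a(z,s)=0$, with $s\in(\C,0)$ and $G_\a(z,0)=t_\a(z)$.

The restrictions of the $G_\a$ to $D\times(\C,0)$ are not all zero, since otherwise $G_\a/t_\a$ would be a unit and the family would be constant. Let $s^k$ be the largest power of $s$ dividing all of them. The coefficients of $s^k$ form a non-zero section of $\O(D)|_D\simeq\O_D$, which therefore vanishes nowhere. So at every point of $D$ the family is defined by a unique Weierstrass polynomial of degree $k$ in $s$. By uniqueness these polynomials glue. Their constant term is a function with divisor $D$.

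\subsection{The case of finite type.}
Now fix a system of maximal order $\nu$ and put $w_\a=t_\a^{-\nu}$. The differences $w_\a-w_\be$ are holomorphic. Their restrictions $f_{\a\be}$ to $D$ define a {\it non-zero} class in $H^1(D,\O_D)$. Indeed, if $f_{\a\be}=g_\be-g_\a$, then after extending the $g_\a$ the functions $t_\a(1+g_\a t_\a^\nu)^{-1/\nu}$ would form a system of order $\nu+1$.

For a smooth function $f$ and a $(1,0)$-vector $\xi$, write $\Lev f(\xi)=\sum f_{j\bar k}\xi_j\bar\xi_k$.

\begin{claim}\label{c:rho}
There is a smooth real function $\rho$ on the complement of $D$ in a neighborhood of $D$ such that $\rho\to+\infty$ at $D$, $d\rho\ne0$, and $\Lev\rho(\xi)>0$ for all non-zero $\xi\in\ker\pa\rho$.
\end{claim}

Let us first deduce (ii). For $c\ge c_0$ large, the sets $V_c=D\cup\{\rho>c\}$ form a basis of relatively compact connected neighborhoods of $D$. The levels of $\rho$ are compact, smooth and strongly pseudoconvex. By the Hartogs--Levi extension theorem (see \cite{AG}), sections of $L$ extend across such a level from the side where $\rho$ is larger. So all the restrictions $H^0(V_{c_0},L)\to H^0(V_c,L)$ are bijective. For $c>c_0$ they are compact operators between Fr\'echet spaces. Hence these spaces are finite dimensional, and they coincide with $H^0((V,D),L)$.

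To prove the claim, we first construct a function whose Levi form is positive on average along certain real surfaces. Then we correct it by solving a Poisson equation on each surface.

\subsubsection{Conventions.}
Refine the covering so that each node $e$ lies in a single chart, with coordinates $(x,y)$ and $t_\a=xy$, and so that the overlaps stay away from the nodes. The other charts have coordinates $(t_\a,z_\a)$. We assume that all data extend to slightly larger charts. We work off $D$ and close to $D$, in the coordinates
\[
(\sigma,\zeta)=(\log t_\a,\log x)\quad\text{or}\quad(\sigma,\zeta)=(\log t_\a,z_\a).
\]
In each chart put $t=t_\a$ and $\ell=-\log|t|=-\operatorname{Re}\sigma$.

The notation $f=O(m)$ means that $f$ {\it and each of its derivatives} in these coordinates are bounded by a constant times $m$. The sign $\lesssim$ denotes an inequality up to a constant, with no assertion on derivatives. The coordinate changes have bounded derivatives of all positive orders. So we can fix a Hermitian metric which, in these coordinates, has coefficients $O(1)$ and is uniformly equivalent to the Euclidean metric.

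\subsubsection{An almost harmonic function.}
On the normalization of $D$ there are complex valued harmonic functions $h^0_\a$ with $h^0_\be-h^0_\a=f_{\a\be}$. To see this, take a smooth solution $a_\a$. The form $\bar\pa a_\a$ is global, so $\pa\bar\pa a_\a$ has integral zero on each component. It is thus $\pa\bar\pa b$ for a global $b$, and we take $h_\a^0=a_\a-b$.

Let $E$ be the set of nodes. Suppose that $h$ is harmonic on the two branches at each node, up to multiples of $\log|x|$ and $\log|y|$. Define $J(h)\in\C^E$ as the constant term on the $x$-branch minus the constant term on the $y$-branch. Let $\mathcal Z\subset\C^E$ be the orthogonal complement of the space of vectors $J(\kappa)$, where $\kappa$ is locally constant on the normalization. Let $\Pi$ be the orthogonal projection onto $\mathcal Z$.

For $B\in\mathcal Z$, consider the singularities $B_e\log|x|$ and $-B_e\log|y|$ on the two branches at each $e$. Their coefficients have sum zero on each component. So there is a harmonic function $G_B$ on $D\setminus E$ with exactly these singularities, and we choose it linear in $B$. For large $\ell$ we can solve
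\begin{equation}\label{e:K}
J(h^0+G_B+\kappa)=\ell B.
\end{equation}
Indeed, apply $\Pi$ and invert the operator $B\mapsto\ell B-\Pi J(G_B)$ of $\mathcal Z$. Then obtain $\kappa$ from a fixed linear right inverse of $\kappa\mapsto J(\kappa)$. Both $\ell B$ and $\kappa$ are holomorphic functions of $1/\ell$ near $0$, and
\begin{equation}\label{e:B}
B=\ell^{-1}\Pi J(h^0)+O(\ell^{-2}).
\end{equation}

Put $h_\a(\cdot\,;\ell)=h^0_\a+G_B+\kappa$. In a chart without a node let $H_\a=h_\a(z_\a;\ell)$. On the branches at a node $e$, write $h_\a$ as
\[
A+B_e\log|x|+r(x)\qquad\text{and}\qquad A'-B_e\log|y|+r'(y),
\]
where $r,r'$ are harmonic and vanish at $0$. All these terms depend on $\ell$. By \eqref{e:K} we have $A-A'=\ell B_e$. So, with $\ell=-\log|xy|$, we can define
\[
H_\a=A+B_e\log|x|+r(x)+r'(y)=A'-B_e\log|y|+r(x)+r'(y).
\]
On overlaps the functions $w_\a+H_\a$ differ by $O(|t|)$. Gluing them by a smooth partition of unity on $V$, we get a function $F$. In each chart
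\[
F=e^{-\nu\sigma}+H,\qquad H=H_\a+O(|t|)=O(1).
\]
We have
\begin{equation}\label{e:F}
\pa\bar\pa F=O(\ell^{-2}),\qquad F_{\zeta\bar\zeta}=O(|t|).
\end{equation}
In fact, regard $\ell$ for a moment as an independent parameter, using the first formula at a node. Then $H_\a$ is pluriharmonic, and both $\pa_\ell\,dH_\a$ and $\pa^2_\ell H_\a$ are $O(\ell^{-2})$. Since $\ell=-\operatorname{Re}\sigma$ is pluriharmonic and independent of $\zeta$, the chain rule gives \eqref{e:F}.

Put $\la=|H_\zeta|+|H_{\bar\zeta}|$. This function is bounded, and in the chart of a node
\begin{equation}\label{e:la}
\la\lesssim|x|+|y|+\ell^{-1}.
\end{equation}

\subsubsection{The mean of the Levi form.}
Let $\tau$ be the branch of $F^{-1/\nu}$ with $\tau/t_\a\to1$ at $D$. Let $\Si$ be a level of $\tau$ close to $D$, with the induced metric and area form $dA$. In each chart $\Si$ is a graph
\begin{equation}\label{e:graph}
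\sigma=\text{const}+O(|F|^{-1}),\qquad|d\sigma|\lesssim\la/|F|,
\end{equation}
over the variable $\zeta$. Thus $\Si$ is a compact connected real surface, obtained from $D$ by replacing each node by a cylinder of length comparable to $\ell$. Its area is $\lesssim\ell$, and \eqref{e:la} gives $\int_\Si\la\,dA\lesssim1$ in each chart.

We assert that
\begin{equation}\label{e:pos}
\int_\Si|H_{\bar\zeta}|^2\,dA\gtrsim\ell^{-1}\quad\text{in at least one chart.}
\end{equation}
If some $h^0_\a$ is not holomorphic, then on a small disc away from the nodes $H_{\bar\zeta}$ tends to a non-zero function, and \eqref{e:pos} follows. If all the $h^0_\a$ are holomorphic, then $\Pi J(h^0)\ne0$. Otherwise, for a suitable $\kappa$, the $h^0_\a+\kappa$ would be holomorphic on $D$ itself and $f_{\a\be}$ would be a coboundary. So \eqref{e:B} gives $|B_e|\gtrsim\ell^{-1}$ for some $e$. The part of $\Si$ where $|x|,|y|\le|t|^{1/3}$ has area $\gtrsim\ell$, and there $H_{\bar\zeta}=B_e/2+O(|t|^{1/3})$. This proves \eqref{e:pos}.

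We have $|F|=|e^{-\nu\sigma}|+O(1)$. So $\ker\pa|F|$ is spanned by $\xi=\pa_\zeta+\mu\pa_\sigma$, where $\mu=O(|F|^{-1})$ and $|\mu|\lesssim\la/|F|$. The equation $\xi|F|=0$ implies $|\xi F|=|\bar\xi F|$. Expanding $\Lev|F|^2$, we get
\begin{equation}\label{e:Lev}
\Lambda:=\frac{\Lev|F|(\xi)}{\|\xi\|^2}
=\operatorname{Re}\Big(\frac{\bar F}{|F|}\,\frac{\Lev F(\xi)}{\|\xi\|^2}\Big)+\frac{|\bar\xi F|^2}{|F|\,\|\xi\|^2}.
\end{equation}
The function $\Lambda$ does not depend on the chart, and $\Lambda=O(|t|)$ by \eqref{e:F}.

By \eqref{e:F}, \eqref{e:graph} and the bound on $\mu$, both $\|\xi\|^{-2}\Lev F(\xi)\,dA$ and $\frac i2\pa\bar\pa F|_\Si$ differ from $\frac i2F_{\zeta\bar\zeta}\,d\zeta\wedge d\bar\zeta$ by at most a constant times $\ell^{-2}\la|F|^{-1}dA$. Now $\int_\Si\pa\bar\pa F=0$ by Stokes' theorem, and $F$ is constant on $\Si$. So the integral over $\Si$ of the first term on the right of \eqref{e:Lev} has modulus $\lesssim\ell^{-2}|F|^{-1}$. Since $\bar\xi F=H_{\bar\zeta}+O(|F|^{-1})$, the integral of the second term is $\gtrsim\ell^{-1}|F|^{-1}$ by \eqref{e:pos}. Therefore the mean $\ov\Lambda$ of $\Lambda$ on $\Si$ satisfies
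\begin{equation}\label{e:mean}
\ov\Lambda\gtrsim\ell^{-2}|F|^{-1}.
\end{equation}

\subsubsection{The correction.}
On each $\Si$ solve
\[
\Delta\psi=4(\ov\Lambda-\Lambda),\qquad\int_\Si\psi\,dA=0,
\]
where $\Delta$ is the Laplacian of $\Si$. The solutions form a smooth real function $\psi$. We assert that, for some $N$, the function $\psi$ and its derivatives of order $\le2$ are $\lesssim\ep:=|t|\ell^N$.

By \eqref{e:graph}, $\Si$ is covered by $\lesssim\ell$ discs of fixed size, on which the metric has uniform bounds of all orders. Any two of these discs are joined by a chain of discs whose successive overlaps have area bounded below. So the Poincar\'e inequality holds on $\Si$ with a constant polynomial in $\ell$. The right hand side of the equation is $O(|t|)$. Interior elliptic estimates then bound each derivative of $\psi$ along $\Si$ by $|t|$ times a power of $\ell$.

For the transverse derivatives, let $v$ be the orthogonal lift of one of the two real coordinate vector fields of the $\log\tau$-plane. Then $v=O(1)$, and its flow permutes the surfaces $\Si$. So $[v,\Delta]$ is an operator along $\Si$ with coefficients $O(1)$. We have
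\[
\Delta(v\psi)=4v(\ov\Lambda-\Lambda)-[v,\Delta]\psi,
\]
and the mean of $v\psi$ is $\lesssim\sup_\Si|\psi|$. The preceding estimate therefore applies to $v\psi$. Repeating this once proves the assertion.

Put $\rho=|F|+\psi$. Then $\rho\to+\infty$ at $D$ and $|\rho_\sigma|\gtrsim|F|$. The kernel of $\pa\rho$ is spanned by $\xi'=\pa_\zeta+\mu'\pa_\sigma$, with $|\mu'-\mu|\lesssim\ep/|F|$. Use $|F|_{\sigma\bar\sigma}=O(|F|)$, $|F|_{\sigma\bar\zeta}=O(1)$ and \eqref{e:graph}. Up to errors $\lesssim\ep/|F|$, we obtain
\[
\Lev|F|(\xi')\approx\Lev|F|(\xi)\approx\|\pa_\zeta\|^2\Lambda,\qquad
\Lev\psi(\xi')\approx\psi_{\zeta\bar\zeta}\approx\tfrac14\|\pa_\zeta\|^2\Delta\psi.
\]
So $\Lev\rho(\xi')$ differs from $\|\pa_\zeta\|^2\,\ov\Lambda$ by $\lesssim|t|\ell^N/|F|$. By \eqref{e:mean} it is positive near $D$. This proves claim \ref{c:rho} and proposition \ref{p:U}.\qed

\section{The case of rank at most two}\label{s:4}

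In this section we prove theorem \ref{t:3}. Suppose, for a contradiction, that $\V=\F\cap g^{-1}\O_n$ is infinite dimensional. Let $k\in\{1,2\}$ be the rank of $\F$, and choose independent $u_1,\dots,u_k\in\F$. Then
\begin{equation}\label{e:dep}
\F=\{\var\in\M_n\mid d\var\wedge du_1\wedge\dots\wedge du_k=0\}.
\end{equation}

We will use two theorems of Remmert \cite[Ch.\,V]{Lo}. Let $f$ be a holomorphic map defined on a space of pure dimension $m$, with all fibres of pure dimension $m-r$. The {\it rank theorem} says that every point has arbitrarily small neighborhoods whose images are locally closed analytic sets of pure dimension $r$. The {\it open mapping theorem} says that $f$ is open if the target is normal of dimension $r$.

\subsection{Reduction to an open map.}
Let $\pi\colon\Ga\to B$ be a proper modification of a small ball, with $\Ga$ normal, on which $\Phi=(u_1,\dots,u_k)\colon\Ga\to S=(\p^1)^k$ is holomorphic. The set $\Ga_0=\pi^{-1}(0)$ is compact and connected. We identify germs of functions at $0$ with germs along $\Ga_0$. The set $\Phi(\Ga_0)$ is connected and analytic, and does not depend on $\Ga$.

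\begin{lemma}\label{l:hor}
If $\Phi$ has generic rank $k$ on an irreducible hypersurface $E\subset\Ga$, then every $\var\in\F\setminus\{0\}$ has order zero along $E$, wherever it is defined.
\end{lemma}

{\it Proof.} At a generic point of $E$ there are coordinates with $\Phi=(x_1,\dots,x_k)$ and $E=(x_n=0)$, where $k<n$. By \eqref{e:dep}, $\var$ depends only on $x_1,\dots,x_k$.\qed
\smallskip

If $\Phi(\Ga_0)$ is a point, then $u_1$ or $1/u_1$ is holomorphic, which is excluded. If $\Phi(\Ga_0)=S$, we argue as in \cite[Theorem 1]{CL}. Choose $\Ga$ so that $\Ga_0$ is a hypersurface. Some component $E$ of $\Ga_0$ satisfies the hypothesis of lemma \ref{l:hor}. For $\var\in\V\setminus\{0\}$, the multiplicity of $g\var$ at $0$ is then at most $\operatorname{ord}_E(g\var)=\operatorname{ord}_Eg$. So $g\V$ injects into a finite dimensional space of jets, which is also excluded. Hence $k=2$ and $\Phi(\Ga_0)$ is a curve.

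\begin{claim}
After blowing up finitely many points of $S$, modifying $\Ga$ and shrinking $B$, we can assume that all fibres of $\Phi$ have pure dimension $n-2$.
\end{claim}

{\it Proof.} This is an elementary case of flattening, cf. \cite{Hi}. We must eliminate the irreducible hypersurfaces $E$ which meet $\Ga_0$ and are contracted to points. They lie in the critical set of $\Phi$, so there are finitely many. Let $o(E)\ge1$ be the order along $E$ of $\Phi^*(dx\wedge dy)$, where $x,y$ are coordinates centered at $\Phi(E)$.

Blow up one of the points $\Phi(E)$, obtaining $S'$. Let $\Ga'$ be the normalized graph of $\Ga\dashrightarrow S'$. The map $\Ga'\to\Ga\times S'$ is finite. So each contracted hypersurface of $\Ga'$ is the strict transform of a contracted hypersurface of $\Ga$. In a chart of the blow-up we have $dx\wedge dy=x'\,dx'\wedge dy'$. Hence a hypersurface over the center either is no longer contracted or has smaller $o(E)$. The other orders do not change. Thus $\sum o(E)$ decreases, and the process stops.\qed

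\begin{claim}\label{c:L}
There is a line bundle $L$ near the curve $C_0=\Phi(\Ga_0)$ such that $\V$ embeds in $H^0((\Ga,\Ga_0),\Phi^*L)$.
\end{claim}

{\it Proof.} By lemma \ref{l:hor}, the poles of the elements of $\V$ lie in the union $P$ of those components of $(g\circ\pi=0)$ on which $\Phi$ has rank $\le1$. The fibres of $\Phi|_P$ have pure dimension $n-2$. By the rank theorem, $P\cap\Ga_0$ is covered by finitely many open subsets of $P$, each of which is mapped into a small representative of a germ of curve at a point of $C_0$. We choose these representatives so that each branch either lies in $C_0$ or has closure meeting $C_0$ only at that point. Together with $C_0$ they form an analytic curve $C_1$ in a neighborhood of $C_0$. For $N$ large, $N\Phi^*C_1$ dominates the part of the divisor of $g\circ\pi$ supported on $P$, near $\Ga_0$. Take $L=\O(NC_1)$.\qed

\subsection{The space of leaves.}
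The following construction is a version for germs of Stein's complex bases \cite{St}.

\begin{lemma}\label{l:fac}
Let $W$ be a connected normal space of dimension $n$, and let $f\colon W\to Y$ be a holomorphic map with fibres of pure dimension $n-2$. Then $f$ factors holomorphically through an open map onto a normal surface.
\end{lemma}

{\it Proof.} Let $\mathcal U$ be the set of irreducible germs of surfaces in $Y$, at all points of $Y$. If $\Si\subset Y$ is a locally closed analytic surface, its normalization is the subset of $\mathcal U$ formed by the local branches of $\Si$. These subsets are compatible charts on $\mathcal U$. The resulting space is Hausdorff, because two distinct irreducible germs at a point have representatives meeting in dimension $\le1$.

By the rank theorem, $f$ locally maps onto such a $\Si$. As $W$ is normal, $f$ lifts to the normalization of $\Si$, and the lift is open. Its value at $p$ is therefore the image of the germ $(W,p)$. So the local lifts glue to an open map $W\to\mathcal U$.\qed
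\smallskip

A {\it quotient} is a factorization $\Phi=q\circ\Psi$, where $\Psi\colon W\to U$ is a holomorphic map from a connected neighborhood of $\Ga_0$ onto a normal surface, and $q$ is holomorphic. The fibres of $\Psi$ have pure dimension $n-2$, so $\Psi$ is open. The map $\Phi$ itself gives a quotient. Put
\[
R(\Psi)=\{(p,p')\in W\times W\mid\Psi(p)=\Psi(p')\}\subset R(\Phi).
\]
The projection $R(\Psi)\to W$ is open, with fibres of pure dimension $n-2$. So $R(\Psi)$ has pure dimension $2n-2$, and it is a union of irreducible components of $R(\Phi)\cap(W\times W)$.

In the normalization of $R(\Phi)$, the preimage of $\Ga_0\times\Ga_0$ is compact and analytic, so it has finitely many connected components. The set $R(\Psi)$ corresponds to an open and closed subset of a neighborhood of this preimage. Its germ along $\Ga_0\times\Ga_0$ is determined by the components which that subset contains. Hence only finitely many such germs occur. Fix a quotient for which the germ is minimal, and put $C'=\Psi(\Ga_0)$. This is a compact connected curve, since $q(C')=C_0$ and $q$ has generic rank two.

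\begin{claim}
$\V$ embeds in $H^0((U,C'),q^*L)$.
\end{claim}

{\it Proof.} By claim \ref{c:L}, an element $\var\in\V$ gives a holomorphic lift $f$ of $\Psi$ to the total space of $q^*L$, defined near $\Ga_0$. By \eqref{e:dep}, $f$ has generic rank two. Its fibres lie in those of $\Psi$, so they have pure dimension $n-2$. By lemma \ref{l:fac}, $f$ factors through a quotient $\Psi'$, and $R(\Psi')\subset R(\Psi)$.

By minimality these two sets agree on $W'\times W'$, for a smaller neighborhood $W'$ of $\Ga_0$. So $\Psi'(W')\to\Psi(W')$ is a holomorphic bijection of normal surfaces, hence an isomorphism. Thus $f$ comes from a section of $q^*L$ on the open set $\Psi(W')$.\qed

\subsection{End of the proof of theorem \ref{t:3}.}
Take a resolution $V\to U$ in which the preimage $C=\bigcup C_i$ of $C'$ has simple normal crossings. The curve $C$ is connected. Shrink $V$ so that it retracts by deformation onto $C$. Writing again $L$ for the pull-back of $L$, we have $\dim H^0((V,C),L)=\infty$.

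Resolving the graph of $\Ga\dashrightarrow V$, we get a smooth proper modification $\wt W$ of a small ball and a holomorphic map $\Theta\colon\wt W\to V$ of generic rank two. It sends the fibre $\wt W_0$ over $0$ into $C$. The manifold $\wt W$ is simply connected. A non-constant holomorphic function defined near $\Theta(\wt W_0)$ would give, by \eqref{e:dep}, a non-constant element of $\F\cap\O_n$. The same is true for a lift of $\Theta$ to a covering of $V$. It is enough to produce such a function.

By the Perron--Frobenius theorem, the largest eigenvalue $\la$ of the matrix $(C_i\cdot C_j)$ is simple and has an eigenvector $(a_j)$ with positive entries.

\smallskip
{\it $1^{st}$ case: $\la<0$.} By Grauert's criterion \cite{Gr}, a connected curve with negative definite intersection matrix can be contracted to a point of a normal surface. This gives the required function.

\smallskip
{\it $2^{nd}$ case: $\la>0$.} Let a non-zero section of $L$ have order $m_j$ along $C_j$, and let $\theta=\min m_j/a_j$ be attained at $j=i$. Then
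\[
L\cdot C_i\ge\sum_jm_j\,C_j\cdot C_i\ge\theta\la a_i,
\]
so $\theta$ is bounded. For large $N$, the space $H^0((V,C),L)$ therefore injects into the finite dimensional space $H^0(NC,L)$. This case cannot occur.

\smallskip
In the remaining cases $\la=0$. There is then a divisor $D=\sum m_jC_j$, with positive integers $m_j$, such that $D\cdot C_i=0$ for all $i$.

\smallskip
{\it $3^{rd}$ case: $\la=0$ and $C$ is not a tree of rational curves.} Then $\pi_1(V)$ is infinite. The preimage $\widehat C$ of $C$ in the universal covering is connected and not compact. Lift $\Theta$ to this covering, and let $K\subset\widehat C$ be the image of $\wt W_0$. If $K$ is a point we are done.

Otherwise $K$ is a compact connected curve which meets another component of $\widehat C$. Let $D_K$ be the part supported on $K$ of the pull-back of $D$. Then $D_K\cdot K_i\le0$ for every component $K_i$ of $K$, with at least one strict inequality. Pairing with the Perron--Frobenius eigenvector of $K$, we see that $K$ is negative definite. Grauert's criterion applies again.

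\smallskip
{\it $4^{th}$ case: $\la=0$ and $C$ is a tree of rational curves.} Let $m$ be a common multiple of the $m_j$. The Chern class of $\O(D)$ vanishes in $H^2(V,\Z)=H^2(C,\Z)$. By the exponential sequence, $\O(D)=M^{\otimes m}$ with $c_1(M)=0$. The restriction $M|_C$ is trivial, because $C$ is a tree of rational curves.

In the total space of $M$, take the $m$-th root $\zeta$ of the canonical section of $\O(D)$, and normalize. Near $C$ the equation is $\zeta^m=x^a$ or $\zeta^m=x^ay^b$, where $a$ and $b$ divide $m$. In the first case the normalization is smooth and $\zeta$ is a coordinate. In the second it is a disjoint union of germs $\zeta^l=x'y'$. On the minimal resolution, the divisor of $\zeta$ is thus reduced and nodal. This is the usual stable reduction \cite[III.10]{BHPV}.

Let $V'$ be a connected component of the resulting surface, and let $D'$ be the divisor of $\zeta$ on $V'$. After shrinking $V$, we can take $D'$ connected. The bundle $\O(D')|_{D'}$ is the pull-back of $M|_C$, so it is trivial. Sections of $L$ pull back injectively, so alternative (ii) of proposition \ref{p:U} fails. Hence $D'$ is the divisor of a function $t$. The map $V'\to V$ is proper, and is a finite unramified covering off $C$. The product of the values of $t$ on its fibres extends to a holomorphic function near $C$ which vanishes exactly on $C$. This finishes the proof of theorem \ref{t:3}.\qed

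\section{The case of dimension four}\label{s:5}

Here we prove theorem \ref{t:1}(b). The model for the argument is that the Wronskian of three vector fields on a curve is a function; see \cite{Ra} for the reconstruction of functions from Lie algebras of vector fields.

Let $X\in\X_4$ have a zero set of codimension $\ge2$. Suppose, for a contradiction, that $d(X)=\infty$ and $\I(X)=\C$. Put $K=\M_4$. By Hartogs' theorem, $C(X)\cap KX=\I(X)X=\C X$.

A {\it foliation} will mean a $K$-space of meromorphic vector fields which contains $X$ and is closed under the bracket. If $\N\ne KX$ is a foliation, then $\M(\N)$ has rank $\le2$ and is contained in $\M(X)$. So theorem \ref{t:3} applies to $\M(\N)$.

\subsection{A minimal foliation.}
Choose a foliation $\T$ of minimal dimension such that $\h=C(X)\cap\T$ is infinite dimensional. Put $T=\T/KX$ and $r=\dim_KT\ge1$. For each $N\ge1$, the elements of $\h$ of multiplicity $\ge N$ at $0$ form a subalgebra of finite codimension. Together with $X$ they span a foliation. By minimality,
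\begin{equation}\label{e:span}
\text{the elements of $\h$ of multiplicity $\ge N$ span $T$.}
\end{equation}

\begin{claim}\label{c:prim}
If $\N\subset\T$ is a foliation and $[\h,\N]\subset\N$, then $\N=KX$ or $\N=\T$.
\end{claim}

{\it Proof.} Assume $\N\ne KX$. Choose $Y_i\in\h$ giving a basis of $\T/\N$, and write $Y\in\h$ as $\sum c_iY_i$ modulo $\N$. For $v\in\N$ we have $0\equiv[v,Y]\equiv\sum v(c_i)Y_i$ modulo $\N$. So the $c_i$ range over a bounded subspace of $\M(\N)$. By theorem \ref{t:3}, $\h\cap\N$ has finite codimension in $\h$. Minimality gives $\N=\T$.\qed
\smallskip

Fix $Y_1,\dots,Y_r\in\h$ giving a basis of $T$, and put $\Omega=X\wedge Y_1\wedge\dots\wedge Y_r$. Let $\V\subset K$ be the $\C$-span of the quotients
\[
(X\wedge Z_1\wedge\dots\wedge Z_r)/\Omega,\qquad Z_1,\dots,Z_r\in\h.
\]
This is a bounded subspace of $\M(X)$. It contains the coordinates in $T$ of all elements of $\h$. Since $\h\cap KX=\C X$, it is infinite dimensional. For $Y\in\h$ write $L_Y\Omega=b_Y\Omega$. Then $\V$ is stable under the operator $Y+b_Y$.

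Let $\D$ be the ring of differential operators generated by $K$ and $\T$, filtered by the order. Its graded ring is $\operatorname{Sym}_K\T$. Let $\J$ be the left ideal of operators which annihilate $\V$. As $X\in\J$, the graded algebra
\[
A=\bigoplus_{j\ge0}A_j=\operatorname{Sym}_K\T/\operatorname{gr}\J
\]
is a quotient of $\operatorname{Sym}_KT$. Let $\delta$ be its Krull dimension.

\begin{claim}\label{c:delta}
$\delta\ge1$.
\end{claim}

{\it Proof.} Otherwise $\D/\J$ is finite dimensional over $K$. The linear forms $P\mapsto P\var$, with $\var\in\V$, span its dual. Choose $\var_1,\dots,\var_m$ giving a basis. For each $\var\in\V$ there are $c_i\in K$ such that $P\var=\sum c_iP\var_i$ for all $P\in\D$. Apply $v\in\T$ and compare with the same relation for $vP$. This gives $\sum v(c_i)P\var_i=0$ for all $P$, so $c_i\in\M(\T)$. By Cramer's rule the $c_i$ range over a bounded space. Theorem \ref{t:3} now implies $\dim\V<\infty$, a contradiction.\qed
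\smallskip

Let $\ov K$ be an algebraic closure of $K$, and put $\ov T=T\otimes\ov K$ and $\ov A=A\otimes\ov K$.

\begin{claim}\label{c:char}
For every non-zero $v\in\ov T$ there is a minimal prime $\pp$ of $\ov A$ such that $\dim\ov A/\pp=\delta$ and $v\notin\pp$.
\end{claim}

{\it Proof.} Let $\pp_1,\dots,\pp_m$ be the minimal primes of $\operatorname{gr}\J$ of dimension $\delta$, and put $\N=\T\cap\pp_1\cap\dots\cap\pp_m$.

Gabber's theorem \cite{Ga} says that, in a filtered $\Q$-algebra with commutative Noetherian graded ring, $\sqrt{\operatorname{gr}\J}$ is closed under the Poisson bracket for every left ideal $\J$. The same then holds for each $\pp_i$. Indeed, take $f,f'\in\pp_i$, and take $h\notin\pp_i$ lying in all the other minimal primes. Then $h^2\{f,f'\}\equiv\{hf,hf'\}\equiv0$ modulo $\pp_i$. Hence $\N$ is a foliation.

For $Y\in\h$ we have $[Y+b_Y,\J]\subset\J$. So the derivation $L_Y$ of $\operatorname{Sym}_K\T$ preserves $\operatorname{gr}\J$. In characteristic zero, a derivation which preserves an ideal preserves its minimal primes \cite{Se}. Thus $[\h,\N]\subset\N$. By claim \ref{c:delta} we have $\N\ne\T$, so $\N=KX$ by claim \ref{c:prim}.

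The vectors of $\ov T$ lying in all the $\delta$-dimensional primes of $\ov A$ form a Galois invariant subspace. It is therefore spanned by vectors of $T$. These belong to $\N/KX=0$.\qed
\smallskip

Put $e_j=\dim_KA_j$ and $d=e_0+\dots+e_k$. For $v$ and $\pp$ as in claim \ref{c:char}, we have $\dim v^i\ov A_{j-i}\ge\dim(\ov A/\pp)_{j-i}$. There are finitely many primes $\pp$. So, by the theory of Hilbert polynomials, the double sum in \eqref{e:key} below is at least $ck^{\delta+1}$, with $c>0$ independent of $v$. On the other hand, $d$ grows like $k^\delta$. We can therefore fix $k$ such that
\begin{equation}\label{e:key}
\sum_{j\le k}j\,e_j\ \ge\ \sum_{j\le k}\sum_{i=1}^j\dim v^i\ov A_{j-i}\ >\ rd\qquad\text{for all }v\in\ov T\setminus\{0\}.
\end{equation}

\subsection{A Wronskian.}
Choose $\var_1,\dots,\var_d\in\V$ giving a basis of the dual of $\D_{\le k}/(\J\cap\D_{\le k})$. We define a tensor
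\[
W\in E:=\Big(\bigotimes_{j\le k}{\bigwedge}^{e_j}(\operatorname{Sym}^jT)^*\Big)\otimes(\det T)^{\otimes d}.
\]
Given $e_j$ elements of $\operatorname{Sym}^jT$ for each $j\le k$, lift them to operators $P_1,\dots,P_d\in\D$ of the corresponding orders. The value of $W$ on these elements is
\[
\det(P_a\var_i)_{a,i}\ (Y_1\wedge\dots\wedge Y_r)^{\otimes d}.
\]
A determinant on a filtered vector space, evaluated on a family adapted to the filtration, depends only on the classes in the graded space. So $W$ is well defined. Its value is non-zero exactly when the chosen elements give bases of all the $A_j$.

Since $uPu^{-1}$ and $P$ have the same symbol, $W$ can be computed in any trivialization of $\det T$, by applying the $P_a$ to the coefficients of the sections $s_i=\var_i\,Y_1\wedge\dots\wedge Y_r$.

A basis of $T$ identifies $E\oplus T^r$ with the $K$-points of a rational representation of $GL_r(\C)$. Let $I$ be an invariant polynomial of this representation, with complex coefficients. For $Z=(Z_1,\dots,Z_r)\in\h^r$, the value $I(W,Z)\in K$ does not depend on the basis.

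\begin{claim}\label{c:inv}
$I(W,Z)\in\I(X)=\C$.
\end{claim}

{\it Proof.} Off an analytic set of codimension $\ge2$, the field $X$ does not vanish and $\T$ is a regular foliation. Near such a point take coordinates $z_0,\dots,z_3$ in which $X=\pa_0$ and $\T$ is spanned by $\pa_0,\dots,\pa_r$. Elements of $\h$ have holomorphic coefficients independent of $z_0$. Each $s_i$ is a sum of exterior products of such elements. So $s_i=f_i\,\pa_1\wedge\dots\wedge\pa_r$ in $\det T$, with $f_i$ holomorphic and independent of $z_0$.

In the basis $\pa_1,\dots,\pa_r$, the components of $W$ are determinants of derivatives of the $f_i$. Hence $I(W,Z)$ is holomorphic near the point and is annihilated by $X$. Hartogs' theorem completes the proof.\qed
\smallskip

{\it End of the proof of theorem \ref{t:1}(b).}
The ring of invariants has finitely many non-constant generators, which we take homogeneous in $W$ and in $Z$ separately. The scalar matrices act on $E$ with weight $rd-\sum je_j$, and this is non-zero by \eqref{e:key}. So every generator has positive degree in $Z$.

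By \eqref{e:span}, we can take for $Z$ a basis of $T$ formed by elements of $\h$ of arbitrarily large multiplicity. Then, for every generator $I$, the germ $I(W,Z)$ has positive order at $0$. By claim \ref{c:inv} it is zero.

We now apply the Hilbert--Mumford criterion over $\ov K$ \cite[Ch.\,2]{MFK}: if all invariants without constant term vanish at a vector, then some one-parameter subgroup drives that vector to zero. Let this subgroup have weights $a_1\ge\dots\ge a_r$ on a basis $v_1,\dots,v_r$ of $\ov T$. Since the $Z_i$ span $\ov T$, all the $a_i$ are positive.

For each $j\le k$, choose a basis of $\ov A_j$ formed by monomials in the $v_i$, as follows. Start with a basis of $v_1^j\ov A_0$. Then, for $i=j-1,\dots,0$, complete it to a basis of $v_1^i\ov A_{j-i}$ by monomials divisible by $v_1^i$. By \eqref{e:key}, the total degree in $v_1$ of all the chosen monomials exceeds $rd$. The corresponding component of $W$ is non-zero, and its weight is less than
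\[
d(a_1+\dots+a_r)-rd\,a_1\le0.
\]
So the subgroup does not drive $W$ to zero. This contradiction proves the theorem.\qed

\begin{thebibliography}{BHPV}

\bibitem[AG]{AG} A. Andreotti, H. Grauert, {\it Th\'eor\`emes de finitude pour la cohomologie des espaces complexes}, Bull. Soc. Math. France 90 (1962).

\bibitem[BHPV]{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, {\it Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem[CL]{CL} D. Cerveau, A. Lins Neto, {\it Commuting vector fields}, arXiv:1906.02109.

\bibitem[De]{De} H. Derksen, {\it The kernel of a derivation}, J. Pure Appl. Algebra 84 (1993).

\bibitem[Do]{Do} A. Douady, {\it Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier 16 (1966).

\bibitem[Ga]{Ga} O. Gabber, {\it The integrability of the characteristic variety}, Amer. J. Math. 103 (1981).

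\bibitem[Gr]{Gr} H. Grauert, {\it \"Uber Modifikationen und exzeptionelle analytische Mengen}, Math. Ann. 146 (1962).

\bibitem[Hi]{Hi} H. Hironaka, {\it Flattening theorem in complex-analytic geometry}, Amer. J. Math. 97 (1975).

\bibitem[K1]{K1} T. Koike, {\it Ueda theory for compact curves with nodes}, arXiv:1507.00109.

\bibitem[K2]{K2} T. Koike, {\it Ueda-type linearization for singular curves}, arXiv:2612.09133.

\bibitem[KU]{KU} T. Koike, T. Uehara, {\it Neighborhood of a rational curve with an ordinary cusp}, arXiv:2407.01877.

\bibitem[KWZ]{KWZ} N. Kruff, S. Walcher, X. Zhang, {\it Centralizers and normalizers of local analytic and formal vector fields}, J. Lie Theory 31 (2021), 751--796.

\bibitem[Kur]{Ku} S. Kuroda, {\it Fields defined by locally nilpotent derivations and monomials}, J. Algebra 293 (2005).

\bibitem[Lo]{Lo} S. \L ojasiewicz, {\it Introduction to complex analytic geometry}, Birkh\"auser, 1991.

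\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, {\it Geometric invariant theory}, 3rd ed., Springer, 1994.

\bibitem[Na]{Na} M. Nagata, {\it On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959).

\bibitem[Ra]{Ra} Yu. P. Razmyslov, {\it Identities of algebras and their representations}, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.

\bibitem[Se]{Se} A. Seidenberg, {\it Differential ideals in rings of finitely generated type}, Amer. J. Math. 89 (1967).

\bibitem[St]{St} K. Stein, {\it Analytische Zerlegungen komplexer R\"aume}, Math. Ann. 132 (1956).

\bibitem[Ue]{Ue} T. Ueda, {\it On the neighborhood of a compact complex curve with topologically trivial normal bundle}, J. Math. Kyoto Univ. 22 (1983).

\bibitem[Za]{Za} O. Zariski, {\it Interpr\'etations alg\'ebrico-g\'eom\'etriques du quatorzi\`eme probl\`eme de Hilbert}, Bull. Sci. Math. 78 (1954).

\end{thebibliography}

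\end{document}
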